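# Stable Extrapolation of Knowledge-Based Models from Chaotic Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A model trained on one chaotic trajectory sees only the attractor, yet knowledge-based neural ODEs (K-NODE) have been observed to predict well away from it. We prove an extrapolation guarantee for analytic models. If the attractor contains a generic transverse homoclinic orbit, the error on any compact part of the domain is bounded by a power of the error on the attractor. This holds in every dimension, however thin the attractor is. For mixing attractors, including the classical Lorenz attractor, the one-step prediction error away from $m$ samples is bounded by a power of the training loss and noise, plus a term of order $\exp(-m^b)$. The bound improves explicitly with the quality of the embedded knowledge. We also show that no method can beat $\exp(-Cm^{1/d})$ in dimension $d$, and that the power law fails for limit cycles.

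> When can a model be trusted at states it has never seen? Chaotic data often occupy a fractal whose dimension is far below that of phase space. We show that stretching and folding generically arrange these data so that an analytic model error cannot be very small on them and large elsewhere. A training loss measured on the attractor then controls predictions from new initial conditions.

## I. Introduction

Hybrid models add a trainable correction to an imperfect physical law. Jiahao, Hsieh, and Forgoston [1] built such models from neural ODEs [2] and trained them on short pieces of a trajectory. In their Lorenz experiments, the hybrid models remained chaotic when started away from the training data. Their evidence for this extrapolation is numerical.

One line of theory measures the error of a hybrid model against the invariant measure [3], and therefore concerns states on the attractor. Another treats finite dictionaries, where identification reduces to the rank or conditioning of a matrix [4,5]. The resulting constants depend on the dictionary.

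The closest work is that of Shumaylov *et al.* [6]. They prove that one trajectory determines an analytic vector field in $\mathbb R^d$ if its chaotic attractor has Hausdorff dimension above $d-1$. Dimension above $d-2$ suffices for almost every trajectory approaching the attractor. They also characterize uniqueness algebraically, bound the least-squares error on the attractor for finite-dimensional model spaces, and treat regularized Hilbert-space models. However, uniqueness gives no error bound away from the data. Moreover, dissipative systems are often far below these dimension thresholds. The Kuramoto–Sivashinsky example in [1] has 64 variables and Kaplan–Yorke dimension 13.56.

In complex analysis, smallness propagates with a power law from sets that are *non-pluripolar*, meaning that no nontrivial plurisubharmonic function equals $-\infty$ on them [7]. The standard criteria for real fractals again require dimension above $d-1$ [8,9]. Most recently, Bianchi and He [10] showed that positive-entropy measures of certain holomorphic maps in two complex dimensions give no mass to pluripolar sets.

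In this paper we prove stable extrapolation with no condition on the dimension of the attractor. To our knowledge, both this result and its finite-sample form are new. The proof uses the cross maps of Shilnikov [11], in an analytic form similar to Rugh's [12], together with Siu's theorem [13]. It also borrows from [9] the idea of reducing a doubling index by passing to smaller regions. Our regions are supplied by the dynamics and may be exponentially elongated.

We first describe the models and the assumption of chaos. We then state the guarantees and their limits. Proofs are in the Supplementary Material.

## II. Analytic Knowledge-Based Models

Let $\Omega\subset\mathbb C^d$ be bounded, open, and connected. All vector fields are bounded and holomorphic on $\Omega$, and real at real points. The true system $\dot x=f(x)$ has flow $\varphi^t$ and an attractor $\Lambda\subset\Omega\cap\mathbb R^d$, by which we mean the maximal invariant set of a compact trapping region.

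We observe a trajectory in $\Lambda$ at times $t_1<\dots<t_m$. The states $x_i=x(t_i)$ and the observations $z_i$ satisfy
$$|z_i-x_i|\le\sigma,\qquad \Delta/\beta\le t_{i+1}-t_i\le\Delta .$$
Here $\beta\ge1$ measures the irregularity of the sampling. For a model $\hat f$ with flow $\hat\varphi^t$, the loss of [1] with lookahead $\alpha$ is
$$L=\frac1{\alpha(m-\alpha)}\sum_{i=1}^{m-\alpha}\sum_{j=1}^{\alpha}\left|\hat\varphi^{\,t_{i+j}-t_i}(z_i)-z_{i+j}\right|^2. \tag{1}$$

Our only further assumption on the model is
$$\sup_\Omega|\hat f-f|\le M, \tag{2}$$
where $M$ need not be small. For example, let $\tilde f$ be the knowledge and take
$$\hat f(x)=\tilde f(x)+\sum_k c_k\tanh(w_k\cdot x+b_k),$$
with $|w_k\cdot\operatorname{Im}x|\le\pi/4$ on $\Omega$. Then (2) holds with $M=\sup_\Omega|f-\tilde f|+\sum_k|c_k|$, whatever the width of the network.

We express chaos through a transverse homoclinic orbit of a hyperbolic periodic orbit $\Gamma\subset\Lambda$. Let $g$ be the return map of an analytic cross-section through $p\in\Gamma$. The homoclinic orbit gives one sequence tending to $p$ in the local stable manifold of $g$, and another in the local unstable manifold.

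We call the orbit **nondegenerate** if, on each of these two manifolds, the only analytic germ at $p$ that vanishes on a tail of the sequence is zero.

**Proposition 1.** *Consider a transverse homoclinic orbit.*

*(a) If $d=3$, it is nondegenerate.*

*(b) Suppose that the stable multipliers of $\Gamma$ satisfy no relation $\prod_j\lambda_j^{k_j}=1$ with a nonzero integer vector $k$, and likewise for the unstable multipliers. Then $g$ has diagonal linearizing coordinates on each local manifold. If all such coordinates of the orbit are nonzero, the orbit is nondegenerate.*

*(c) In any dimension, the continuation of the orbit is nondegenerate for a residual set of vector fields near $f$ in the supremum norm on $\Omega$.*

## III. Results

In Theorems 1–3 we assume that $\Gamma$ has a nondegenerate transverse homoclinic orbit. We write $H\subset\Lambda$ for the compact piece of the associated horseshoe constructed in S1. The positive constants $C$ and $c$ may change between occurrences.

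### A. Extrapolation from a Horseshoe

**Theorem 1.** *For every compact $K\subset\Omega$ there are $\gamma\in(0,1]$ and $\kappa,c>0$ with the following property. Let $h$ be holomorphic on $\Omega$, scalar or vector valued, with $|h|\le1$ and $\sup_K|h|\ge e^{-N}$ for some $N\ge1$. Then there is $q\in H$ such that*
$$|h|\ge e^{-N/\gamma}\quad\text{on the ball }B(q,cN^{-\kappa}). \tag{3}$$
*In particular, every bounded holomorphic $h$ satisfies*
$$\sup_K|h|\le e\,\Big(\sup_H|h|\Big)^{\gamma}\Big(\sup_\Omega|h|\Big)^{1-\gamma}. \tag{4}$$

The radius in (3) is what makes the theorem useful for finite data. An exponentially small error away from the attractor is visible on a ball of polynomially small radius, so the samples need to resolve only that scale.

**High-Dimensional Systems.** Append $\dot w=-\nu w$, with $w\in\mathbb R^{d-3}$ and $\nu$ large, to the Lorenz equations. The attractor lies in $\{w=0\}$, so nondegeneracy cannot simply be dropped. After a small perturbation, the attractor still lies in a three-dimensional inertial manifold. Nevertheless, Proposition 1(c) gives (4) for a generic perturbation, for every $d$.

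### B. Knowledge-Based Extrapolation from Noisy Observations

We measure how well the samples cover the horseshoe by
$$\rho(r)=\inf_{q\in H}\frac{\#\{i\le m-\alpha:\ |x_i-q|<r\}}{m-\alpha}.$$

**Theorem 2.** *Fix a compact $K\subset\Omega$ and $M_0>0$. There are positive constants $C,c,\gamma,\kappa,T,\sigma_0$, independent of the model and the data, with the following property. Suppose that (2) holds with $0<M\le M_0$, that $\sigma\le\sigma_0$, and that $\alpha\Delta\le T$. Put*
$$\mathcal E(\varepsilon)=CM\inf_{r:\,\rho(r)>0}\left[\left(\frac{\varepsilon}{M\sqrt{\rho(r)}}\right)^{\gamma}+e^{-cr^{-1/\kappa}}\right],$$
$$\varepsilon_1=\frac{\sqrt\alpha\,(\sqrt L+\sigma)}{\Delta},\qquad \varepsilon_2=(2\beta)^\alpha\varepsilon_1+M\left(\frac{\alpha\Delta}{T}\right)^{\alpha}.$$

*(a) For regular sampling, $\sup_K|\hat\varphi^\Delta-\varphi^\Delta|\le\Delta\,\mathcal E(\varepsilon_1)$.*

*(b) For regular or irregular sampling, $\sup_K|\hat f-f|\le\mathcal E(\varepsilon_2)$.*

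Knowledge enters through $M$. At a given $\varepsilon$, the two terms of $\mathcal E$ scale as $M^{1-\gamma}$ and $M$. Better knowledge, with a correspondingly smaller network correction, therefore improves the guarantee. The lookahead controls the last term of $\varepsilon_2$, which accounts for motion between samples.

The theorem also shows that the trained model inherits chaos. Take $K$ to be a complex neighborhood of $\Lambda$. Cauchy estimates turn (b) into a $C^1$ bound, and transverse homoclinic orbits persist under $C^1$-small changes. Once $\mathcal E(\varepsilon_2)$ is below a fixed threshold, the model has a horseshoe and positive topological entropy.

### C. Learning from a Single Trajectory

An SRB measure is an ergodic invariant probability measure whose conditional measures on strong unstable manifolds are absolutely continuous.

**Theorem 3.** *Suppose that $\Lambda$ carries an SRB measure $\mu$ such that:*

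*(i) for a set of points of positive measure, the strong unstable manifold has dimension complementary to $W^s(\Gamma)$ and meets it transversally;*

*(ii) for some $\omega\in(0,1)$, all Lipschitz $\psi$ satisfy $|\operatorname{Cov}_\mu(\psi,\psi\circ\varphi^t)|\le C\|\psi\|_{\rm Lip}^2(1+t)^{-\omega}$ for $t\ge0$.*

*Fix $\alpha$ and an infinite sequence of sampling times as in Section II. There are $C,\gamma',b>0$ such that, for $\mu$-almost every $x_1$ and all large $m$,*
$$\mathcal E(\varepsilon)\le CM\left[(\varepsilon/M)^{\gamma'}+e^{-m^b}\right]\qquad\text{for all }0\le\varepsilon\le M. \tag{5}$$

The bound holds simultaneously for all models covered by Theorem 2. In particular, every such model that exactly fits noiseless, regularly sampled data has one-step error at most $CMe^{-m^b}$ throughout $K$.

**Chaotic Lorenz System.** The classical Lorenz attractor is singular hyperbolic [14] and is the homoclinic class of a periodic orbit $\Gamma$ [15]. Thus $\Gamma$ has a transverse homoclinic orbit, which is nondegenerate by Proposition 1(a), and $W^s(\Gamma)\cap\Lambda$ is dense in $\Lambda$. The attractor has an SRB measure [16], which mixes exponentially for Hölder observables [17]. This gives (ii).

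For (i), the strong stable discs through points of $\Lambda$ have uniform size and vary continuously. The disc through a typical point $x$ is transverse to the weak unstable surface of $x$. Hence the disc through a nearby point of $W^s(\Gamma)\cap\Lambda$ also crosses that surface transversally. Moving the intersection along the flow gives (i). All three theorems therefore apply to the Lorenz system, with $K$ any compact set and $\Omega$ any bounded connected neighborhood of $K\cup\Lambda$.

### D. Limits of Extrapolation

**Proposition 2.** *Let $K\subset\Omega$ be a closed real ball.*

*(a) Let $E\subset\Omega\cap\mathbb R^d$ be compact and contained in countably many analytic submanifolds of dimension below $d$. Then (4), with $E$ in place of $H$, fails for every prefactor and every $\gamma\in(0,1]$.*

*(b) In the setting of Theorem 2(a), let $f$ be holomorphic near $\overline\Omega$, and fix $M$ and $\Delta$. For any $m$ noiseless samples, some field satisfying (2) produces the same samples and has one-step error at least $\exp(-Cm^{1/d})$ on $K$.*

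By (b), the stretched exponential in (5) is optimal up to the value of $b$.

**Van der Pol Oscillator and Hopf Normal Form.** A trajectory converging to an equilibrium or a limit cycle has a closure of the type in (a). For these examples from [1], even the entire forward trajectory does not give power-law extrapolation in the analytic class.

## IV. Discussion

We have shown that a generic horseshoe determines an analytic model stably throughout its domain. This turns the extrapolation observed in [1] into a quantitative guarantee, and extends it to attractors of arbitrarily large codimension.

The guarantee concerns the loss that training attains, with exact integration. It does not assert that an optimizer finds a small loss, or that the error vanishes at a fixed noise level. Analyticity is essential, so ReLU networks are not covered. The exponents come from a compactness argument and may be small. Computing them, and verifying nondegeneracy for Kuramoto–Sivashinsky discretizations, remain open.

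## Supplementary Material

### S1. Coordinates on the horseshoe

**Cross maps.** Choose analytic coordinates $\zeta=(\xi,\eta)$ on the cross-section in which $p=0$, the local unstable manifold is $\{\eta=0\}$, and the local stable manifold is $\{\xi=0\}$. Then $Dg(0)=\operatorname{diag}(A_u,A_s)$. Choose Euclidean norms and $\theta\in(1/2,1)$ with $\|A_u^{-1}\|,\|A_s\|<\theta$. Products carry the maximum norm, and $B$ is the complex unit ball in $(\xi,\eta)$.

A *cross map* for a map $G$ is a pair $(X,Y)$ satisfying
$$G(X(\xi,\eta),\eta)=(\xi,Y(\xi,\eta)).$$
The implicit function theorem gives a cross map $(X_0,Y_0)$ for $G_0=g$, with derivative $\operatorname{diag}(A_u^{-1},A_s)$ at zero. After dilating the coordinates, it is holomorphic and $\theta$-Lipschitz on $3B$. Invariance of the axes gives $X_0(0,\eta)=0$ and $Y_0(\xi,0)=0$. Hence
$$|X_0(\xi,\eta)|\le\theta|\xi|,\qquad |Y_0(\xi,\eta)|\le\theta|\eta|. \tag{6}$$
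Solving the contractive system (7) below with $n$ zeros gives a cross map $(X^n,Y^n)$ for $g^n$ on $2B$, with $|X^n|\le\theta^n|\xi|$ and $|Y^n|\le\theta^n|\eta|$. By Cauchy estimates, its derivative is $O(\theta^n)$ on $\frac32B$.

Let $g_*$ be the transition along the homoclinic orbit between points $(a,0)$ and $(0,b)$ of $\frac12B$. By transversality it has a cross map $(X_*,Y_*)$ near zero, with value $(a,b)$ at zero. For large $n$ and $(\xi,\eta)\in\frac32B$, the equations
$$\xi_*=X^n(\xi,Y_*(\xi_*,\eta_*)),\qquad \eta_*=Y^n(X_*(\xi_*,\eta_*),\eta)$$
define a contraction of a small closed ball about zero. Evaluating at its fixed point, we obtain the cross map
$$X_1=X^n(X_*,\eta),\qquad Y_1=Y^n(\xi,Y_*)$$
of $G_1=g^ng_*g^n$. It is $O(\theta^n)$ on $\frac32B$. Fix $n$ so large that it is $\theta$-Lipschitz on $\overline B$ and maps $\overline B$ into $\theta\overline B$. By compactness, $DG_0$, $DG_1$, and their inverses are bounded at all points used below.

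**Segments.** Given a binary word $i_1\cdots i_k$ and *data* $(\xi,\eta)\in B$, a *segment* is a sequence $\zeta_j=(\xi_j,\eta_j)\in B$ with
$$\xi_k=\xi,\quad \eta_0=\eta,\quad (\xi_{j-1},\eta_j)=(X_{i_j},Y_{i_j})(\xi_j,\eta_{j-1})\quad(1\le j\le k). \tag{7}$$
Thus $\zeta_j=G_{i_j}(\zeta_{j-1})$. The system is a $\theta$-contraction in its unknowns, so it has a unique solution. Each $\zeta_j$ is holomorphic and 1-Lipschitz in the data, and is real for real data.

For two segments with the same word, the distances $e_j=\|\zeta_j-\zeta'_j\|$ satisfy $e_j\le\theta\max(e_{j-1},e_{j+1})$ for $0<j<k$. Therefore
$$e_j\le2\theta^{\min(j,k-j)}. \tag{8}$$
By (6), $|\xi_0|\le\theta^n$ if the word begins with $n$ zeros, and $|\eta_k|\le\theta^n$ if it ends with $n$ zeros.

Segments with zero data lie in $W^u(\Gamma)\cap W^s(\Gamma)$. The one with word $0^l10^k$ follows the given homoclinic orbit from a point $(a_l,0)$ to a point $(0,b_k)$. The sequences $a_l$ and $b_k$ are tails of those in the definition of nondegeneracy.

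**The flow direction.** Put $\mathbf B=B\times\{t\in\mathbb C:|t|<1\}$ and $\Phi(\zeta,t)=\varphi^{t_0t}(\zeta)$. With the original box and $t_0>0$ small enough, $\Phi$ maps a neighborhood of $\overline{\mathbf B}$ biholomorphically into $\Omega$.

Define $H$ as the closure of the points $\Phi(\zeta,t)$, where $\zeta$ belongs to a segment with zero data and $t\in[-1,1]$. An attractor contains the unstable manifolds of its points, so $H\subset\Lambda$.

Finally, let
$$S=\{(a_l,b_k,t):\ l,k\ge0,\ t\in[-\tfrac12,\tfrac12]\}\subset\theta\overline{\mathbf B}.$$
*No proper analytic subset of $\mathbf B$ contains $S$.* Indeed, suppose that a holomorphic germ at zero vanishes on $S$. Nondegeneracy makes it vanish for all small $\xi$, and then for all small $\eta$. The identity theorem in $t$ shows that the germ is zero. An analytic set containing $S$ thus contains a neighborhood of zero, and so equals $\mathbf B$.

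### S2. Proof of Theorem 1

We abbreviate plurisubharmonic to psh and exclude the constant $-\infty$. We use three standard facts.

1. On a connected open set, the nonpositive psh functions whose maximum on a fixed compact set is at least $-1$ form a relatively compact family in $L^1_{\rm loc}$. Their limits are psh [18].
2. For psh $u$, the function $\sup_{s+r\mathbf B}u$ is convex in $\log r$. Its ratio to $\log r$ tends, as $r\to0$, to the Lelong number $\nu(u,s)$. This number is zero if $u(s)>-\infty$.
3. For every $\delta>0$, the set $\{s:\nu(u,s)\ge\delta\}$ is analytic (Siu's theorem [13]).

We also use the following estimate. If $F:\mathbf B\to\mathbf B$ is holomorphic and $\|DF(0)^{-1}\|\le A$ with $A\ge1$, then
$$F(\tfrac18\mathbf B)\supset F(0)+cA^{-2}\mathbf B. \tag{9}$$
To see this, note that Cauchy estimates give $\|DF(0)^{-1}DF-I\|\le\frac12$ on a ball of radius $c/A$. The contraction principle then gives (9).

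Let $\mathcal U$ be the family of psh functions $u\le0$ on $\mathbf B$ with $\max_{\theta\overline{\mathbf B}}u\ge-1$.

**Lemma 1.** *For each $\delta>0$ there are a finite set $S_0\subset S$ and $r_0>0$ such that every $u\in\mathcal U$ has a point $s\in S_0$ with*
$$\sup_{s'+r\mathbf B}u\ge\delta\log r\qquad\text{whenever }\|s'-s\|<r_0,\ 0<r\le r_0.$$

*Proof.* Put $R=(1-\theta)/2$, and let $u$ belong to the compact closure of $\mathcal U$. By facts 2 and 3, $\{\nu(u,\cdot)\ge\delta\}$ is a proper analytic set, so it misses some $s\in S$. For some $r_1<R$ we therefore have
$$\sup_{s+(r_1/2)\mathbf B}u>\delta\log(r_1/R). \tag{10}$$
This condition is open in $L^1_{\rm loc}$, because an upper bound on a psh function that holds almost everywhere in a ball holds everywhere in it.

Let $u\le0$ be any psh function satisfying (10). Let $\|s'-s\|<r_1/2$, and write $V(r)=\sup_{s'+r\mathbf B}u$. Then $V(r_1)>\delta\log(r_1/R)$ and $V(R)\le0$. For $r\le r_1$, convexity gives
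$$V(r)\ge\frac{\log(r/R)}{\log(r_1/R)}\,V(r_1)\ge\delta\log(r/R)\ge\delta\log r.$$
Finitely many conditions (10) cover the closure of $\mathcal U$. Take their centers as $S_0$ and the smallest $r_1/2$ as $r_0$. ∎

We now fix constants in the following order. Choose $\chi>0$ so that $e^\chi$ bounds $1/\theta$ and the norms of $DG_0^{\pm1}$. Apply Lemma 1 with $\delta=1/(8\chi)$. Then choose $n_0$ with $\theta^{n_0}<\min(r_0,\frac12)$.

A *chart* is specified by a word $w$ beginning with $n_0$ zeros, a word $v$ ending with $n_0$ zeros, and real numbers $\tau$ and $\ell>0$ with $|\tau|+\ell\le1$. Index the segment with word $wv$ and data $(\xi,\eta)$ from $-|w|$ to $|v|$, and put
$$\Psi(\xi,\eta,t)=(\zeta_0,\tau+\ell t),\qquad |\Psi|=|w|+|v|+\log(1/\ell).$$
Then $\Psi$ maps $\mathbf B$ into itself, and $\Phi(\Psi(0))\in H$. The data are recovered from $\zeta_0$ by iterating forward along $v$ and backward along $w$. Hence
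$$\|D\Psi(0)^{-1}\|\le e^{C|\Psi|}. \tag{11}$$

Define the doubling index by $I(u)=\sup_{\mathbf B}u-\max_{\theta\overline{\mathbf B}}u$.

**Lemma 2.** *There is $C$ with the following property. If $U\le0$ is psh on $\mathbf B$, $\Psi$ is a chart, and $I(U\circ\Psi)\le N$ with $N>0$, then some chart $\Psi'$ satisfies*
$$I(U\circ\Psi')\le N/2,\qquad \sup U\circ\Psi'\ge\sup U\circ\Psi-CN,\qquad |\Psi'|\le|\Psi|+C.$$

*Proof.* The function $u=(U\circ\Psi-\sup U\circ\Psi)/N$ lies in $\mathcal U$. Let $s=(a_l,b_k,t_*)\in S_0$ be given by Lemma 1. For $n\ge n_0$, let $\Psi_n$ be the chart with words
$$0^n10^k\,w\qquad\text{and}\qquad v\,0^l10^n,$$
and time coordinate $\tau+\ell(t_*+\theta^nt)$. Uniqueness of segments gives $\Psi_n=\Psi\circ T_n$, where
$$T_n(\xi,\eta,t)=(\xi_{|v|},\ \eta_{-|w|},\ t_*+\theta^nt)$$
is read from the longer segment. These maps have three properties.

*Nesting.* Deleting the first and last letters of a segment leaves data in $\theta\overline B$. Hence $T_{n+1}(\mathbf B)\subset T_n(\theta\overline{\mathbf B})$.

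*Location.* Take zero data. Since $v$ ends with $n_0$ zeros, $|\eta_{|v|}|\le\theta^{n_0}$. The final subsegment has word $0^l10^n$ and data $(0,\eta_{|v|})$. Comparing it with the segment with zero data gives $|\xi_{|v|}-a_l|\le\theta^{n_0}$. In the same way, $|\eta_{-|w|}-b_k|\le\theta^{n_0}$. Thus $\|T_n(0)-s\|<r_0$.

*Thickness.* The endpoints of the inner segment $wv$ are 1-Lipschitz functions of its data. From these endpoints we recover $(\xi,\eta)$ by applying $G_0^nG_1G_0^l$ and $(G_0^kG_1G_0^n)^{-1}$. Since $S_0$ is finite, $\|DT_n(0)^{-1}\|\le Ce^{\chi n}$, with $C$ independent of $\Psi$. By (9), $T_n(\mathbf B)$ contains the ball about $T_n(0)$ of radius $ce^{-2\chi n}$, where we may take $c\le r_0$.

Put $V_n=\sup_{T_n(\mathbf B)}u\le0$. Location, thickness, and Lemma 1 give
$$V_n\ge\delta\log(ce^{-2\chi n})=-n/4-C_1.$$
Fix an integer $n_1>2n_0+4C_1$. If $V_n-V_{n+1}>\frac12$ for all $n_0\le n<n_1$, then $V_{n_1}<-(n_1-n_0)/2$, which contradicts this bound. Hence $V_n-V_{n+1}\le\frac12$ for some such $n$. Nesting now gives
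$$I(u\circ T_n)\le V_n-V_{n+1}\le\tfrac12.$$
Also $V_n\ge-n_1/4-C_1$, and $n,k,l$ are uniformly bounded. Take $\Psi'=\Psi_n$. ∎

**Completion of the proof.** Pairing $h$ with a suitable unit vector reduces the theorem to scalar $h$. Let $U=\log|h\circ\Phi|$ and fix a chart $\Psi_0$. The set $\Phi\Psi_0(\theta\mathbf B)$ contains a fixed ball. Fact 1, applied to $N^{-1}\log|h|$ on $\Omega$, shows that the supremum of $\log|h|$ over this ball is at least $-N_0$, where $N_0=CN$. Thus $\sup U\circ\Psi_0\ge-N_0$ and $I(U\circ\Psi_0)\le N_0$.

Choose $\epsilon_0>0$ with $(e^{-\epsilon_0}-\theta)/(1-\theta e^{-\epsilon_0})\ge\frac34$. Apply Lemma 2 with $N_0,N_0/2,N_0/4,\dots$ until the index is at most $\epsilon_0$. This takes $O(1+\log N)$ steps, and the losses in the supremum form a geometric series. We obtain a chart $\Psi$ with $|\Psi|\le C(1+\log N)$ for which $F=h\circ\Phi\circ\Psi$ satisfies
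$$A:=\sup_{\mathbf B}|F|\ge e^{-CN},\qquad \max_{\theta\overline{\mathbf B}}|F|\ge e^{-\epsilon_0}A.$$

The Schwarz–Pick lemma, on a complex line through zero and a maximizing point, gives $|F(0)|\ge3A/4$. The Schwarz lemma gives $|F(y)-F(0)|\le2A\|y\|$. Hence $|F|\ge A/2$ on $\frac18\mathbf B$. By (9) and (11), $\Phi\Psi(\frac18\mathbf B)$ contains a ball of radius $cN^{-\kappa}$ about $q=\Phi\Psi(0)\in H$. This proves (3).

For (4), normalize $\sup_\Omega|h|=1$ and take $N=\max(1,-\log\sup_K|h|)$. ∎

The same proof, with the same $H$, applies on any connected open subset of $\Omega$ containing $K\cup\Phi(\overline{\mathbf B})$.

### S3. Proof of Theorem 2

Fix a connected open set $\Omega'\Subset\Omega$ containing $K\cup\Lambda\cup\Phi(\overline{\mathbf B})$. Suppose that $h$ is holomorphic with $|h|\le M$ on $\Omega'$, and has root mean square (RMS) at most $\varepsilon$ over $x_1,\dots,x_{m-\alpha}$. We claim that, whenever $\rho(r)>0$,
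$$\sup_K|h|\le eM\left[\left(\frac{\varepsilon}{M\sqrt{\rho(r)}}\right)^\gamma+e^{-(c/r)^{1/\kappa}}\right]. \tag{12}$$
We may assume $\sup_K|h|>0$. Put $N=\max(1,\log(M/\sup_K|h|))$, so that $\sup_K|h|\le eMe^{-N}$. If $r\le cN^{-\kappa}$, then (3) gives $\varepsilon\ge M\sqrt{\rho(r)}\,e^{-N/\gamma}$. Otherwise $N>(c/r)^{1/\kappa}$. Each case implies (12).

Both vector fields are bounded by $\sup_\Omega|f|+M_0$. Choose $T$ and $\sigma_0$ so that their solutions starting within $\sigma_0$ of $\Omega'$ remain in a small fixed neighborhood of $\Omega'$ for complex times $|\tau|\le2T$. Cauchy estimates and Gronwall's inequality give, for $x\in\Omega'$ and $|z-x|\le\sigma_0$,
$$|\hat\varphi^\tau(x)-\varphi^\tau(x)|\le CM|\tau|,\qquad |\hat\varphi^\tau(z)-\hat\varphi^\tau(x)|\le C|z-x|.$$
Consequently the noiseless residuals $R_{ij}=\hat\varphi^{\,t_{i+j}-t_i}(x_i)-x_{i+j}$ have RMS at most $\sqrt L+C\sigma$ over $i$ and $j$.

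For (a), the function $h=(\hat\varphi^\Delta-\varphi^\Delta)/\Delta$ is bounded by $CM$ on $\Omega'$ and has RMS at most $C\varepsilon_1$. Apply (12).

For (b), put $h=\hat f-f$ and $J_i(\tau)=(\hat\varphi^\tau(x_i)-\varphi^\tau(x_i))/\tau$. This function is holomorphic and bounded by $CM$ for $|\tau|\le2T$, and $J_i(0)=h(x_i)$. Interpolate it at $\tau_j=t_{i+j}-t_i$ for $1\le j\le\alpha$. The Lagrange weights at zero have modulus
$$\prod_{k\ne j}\frac{\tau_k}{|\tau_k-\tau_j|}\le\beta^{\alpha-1}\binom\alpha j.$$
Hermite's contour formula on $|\tau|=2T$ bounds the remainder by
$$CM\prod_j\frac{\tau_j}{2T-\tau_j}\le CM(\alpha\Delta/T)^\alpha.$$
Since $J_i(\tau_j)=R_{ij}/\tau_j$ and $\tau_j\ge\Delta/\beta$, we obtain
$$|h(x_i)|\le\frac{(2\beta)^\alpha}{\Delta}\Big(\sum_j|R_{ij}|^2\Big)^{1/2}+CM(\alpha\Delta/T)^\alpha.$$
The RMS of $h$ is therefore at most $C\varepsilon_2$, and (12) applies. ∎

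### S4. Proof of Theorem 3

**Mass near the horseshoe.** We first show that, for some $Q>0$,
$$\mu(B(q,r))\ge cr^Q\qquad(q\in H,\ 0<r\le1). \tag{13}$$
Take a measurable partition subordinate to the strong unstable manifolds. Its conditional measures have positive continuous densities [19, Corollary 6.1.4].

Under backward iteration, an intersection point in (i) approaches the base point along the leaf. By Poincaré recurrence, it therefore lies at some time in the interior of the partition element of the base point. Hence elements of positive total measure contain a transverse intersection with $W^s(\Gamma)$ in their interior.

By the inclination lemma, the flow carries a disc in each such element onto a real 1-Lipschitz graph $\eta=\psi(\xi)$ across $B$. Restrict to a subfamily of positive measure on which the flight times are bounded above and the transported densities in $\xi$ are bounded below.

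It suffices to prove (13) for $q=\Phi(\zeta,t)$ with $\zeta$ on a segment with zero data. Extend its word by zeros if necessary, and take the $2n$ letters centered at $\zeta$. On each graph, solve (7) for this word with $\xi_{2n}=0$ and $\eta_0=\psi(\xi_0)$. The system is still a contraction. By (8), the midpoint of its solution is within $2\theta^n$ of $\zeta$.

The flight time to this midpoint is $O(n)$. By Gronwall's inequality, every point of the graph within $e^{-Cn}$ of the starting point spends time at least $\theta^n$ in $B(q,C\theta^n)$ before time $Cn$. Invariance of $\mu$ now gives
$$Cn\,\mu(B(q,C\theta^n))=\int\!\!\int_0^{Cn}\mathbf 1_{B(q,C\theta^n)}(\varphi^sx)\,ds\,d\mu(x)\ge e^{-C'n}$$
for large $n$, uniformly in $q$. This proves (13).

**Coverage by the samples.** For dyadic $r\le1$, take an $r/4$-net of $H$ with at most $Cr^{-d}$ points. At each net point take a function with values in $[0,1]$ and Lipschitz norm $O(1/r)$, equal to one within distance $r/4$ and zero beyond distance $r/2$. By (13), its mean is at least $cr^Q$. By (ii), its average over $n$ samples has variance at most $Cr^{-2}n^{-\omega}$.

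By Chebyshev's inequality, this average is below half its mean with probability at most $Cr^{-2-2Q}n^{-\omega}$. Put $b_0=\omega/(2d+4+4Q)$. Summing over all nets with $r\ge n^{-b_0}$ gives probability $O(n^{-\omega/2})$, which is summable along $n=2^k$. Fix $0<b_1<b_0$. The Borel–Cantelli lemma and monotonicity of sample counts give, almost surely for all large $m$,
$$\rho(r)\ge cr^Q\qquad(m^{-b_1}\le r\le1).$$

For $0<\varepsilon\le M$, put $N=1+\log(M/\varepsilon)$ and choose $r=\max(m^{-b_1},N^{-\kappa})$. Then
$$\rho(r)^{-1/2}\le CN^{\kappa Q/2}\le C(M/\varepsilon)^{1/2},\qquad e^{-cr^{-1/\kappa}}\le e^{-cm^{b_1/\kappa}}+e^{-cN}.$$
This proves (5) with $\gamma'=\min(\gamma/2,c)$ and any $b<b_1/\kappa$. For $\varepsilon=0$, take $r=m^{-b_1}$. ∎

### S5. Proof of Proposition 1

(a) Both local manifolds are curves, and a nonzero analytic germ in one variable has isolated zeros.

(b) We treat the stable manifold; for the unstable one, replace $g$ by $g^{-1}$. The multipliers are simple and nonresonant, so Poincaré's theorem linearizes $g$ analytically.

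Suppose that $F(y)=\sum_jc_jy^j$ vanishes on the tail $\lambda^ky_0$, $k\ge0$, where $j$ is a multi-index. We may assume that the series converges absolutely at $y_0$. For $|z|<1$,
$$0=\sum_{k\ge0}F(\lambda^ky_0)z^k=\sum_j\frac{c_jy_0^{\,j}}{1-\lambda^jz}.$$
The numbers $\lambda^j$ are distinct and tend to zero. The last sum is thus meromorphic on $\mathbb C$, and its residues must vanish. Since $y_0^{\,j}\ne0$, every $c_j$ is zero.

(c) Let $A(f)$ be the derivative of the return map at the continued fixed point. Smooth perturbations that vanish on $\Gamma$ and are supported in a flow box through it produce every first variation of $A$. Polynomial fields approximate these perturbations in $C^2$, so they also produce every first variation. Thus $f\mapsto A(f)$ is an open map. Each multiplicative relation among eigenvalues confines $A$ to a proper algebraic set. Hence no relation holds on a residual set of fields.

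It follows that the fields with simple multipliers and no stable or unstable resonances form a dense set. This set is also open, since locally only finitely many resonances are possible. On it, the stable linearization is the locally uniform limit of $A_s^{-n}\circ P\circ g^n$, where $P$ is its Taylor polynomial of sufficiently high fixed order [20]. The unstable case is the same. The linearizing coordinates of the homoclinic orbit therefore depend analytically on analytic parameters, and continuously on the field in $C^r$ for large $r$. Their nonvanishing is an open condition.

To prove density, take a small flow box that the homoclinic orbit crosses once, away from the local invariant manifolds of $\Gamma$. Choose nearby trajectories in the incoming unstable sheet and the outgoing stable sheet whose linearizing coordinates are all nonzero. A $C^r$-small smooth perturbation supported in the box joins them and leaves the local linearizations unchanged.

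Approximate this perturbation in $C^r$ by a polynomial field $V$. The coordinates for $f+tV$ are analytic in $t\in[0,1]$ and nonzero at $t=1$. They are therefore all nonzero for arbitrarily small $t>0$. Intersecting this open dense condition with the residual set above, and applying (b), proves (c). ∎

### S6. Proof of Proposition 2

We use Bernstein's growth estimate: a polynomial of degree $D$ bounded by one on a fixed real ball is bounded by $R^D$ on a fixed bounded subset of $\mathbb C^d$, with $R$ independent of the polynomial.

(a) Each submanifold lies locally in a complex hypersurface. Countable unions of such sets are pluripolar [7], so $E$ is pluripolar. Suppose that an inequality of the form (4) held. Combined with the growth estimate, it would give $\sup_\Omega|P|\le C^D\sup_E|P|$ for all polynomials of degree $D\ge1$. The Siciak extremal function of $E$ would then be bounded on the open set $\Omega$. This is impossible for a pluripolar set [7, Chapter 5].

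(b) The map $\varphi^\Delta$ is holomorphic on $\Omega'$ and is not the identity. After shrinking $K$, we may therefore assume that $|\varphi^\Delta(x)-x|\ge c$ on $K$.

Counting coefficients gives a nonzero real polynomial $P$ of degree $D\le Cm^{1/d}$ that vanishes at all samples. Normalize it so that its maximum modulus on $\varphi^\Delta(K)$ is one, attained at $x'=\varphi^\Delta(x)$. Put
$$\Theta(y)=y+e^{-C_1D}P(y)\,\big((x'-x)\cdot(y-x)\big)\,\mathbf e_1,\qquad \hat f=(D\Theta)^{-1}f\circ\Theta .$$
For large $C_1$, the growth estimate makes $\Theta$ so close to the identity in $C^1$, on a ball containing $\overline\Omega$, that (2) holds.

The flow of $\hat f$ is $\Theta^{-1}\varphi^t\Theta$. Since $\Theta$ fixes every sample, the two systems produce the same data. It also fixes $x$, so
$$|\hat\varphi^\Delta(x)-\varphi^\Delta(x)|=|\Theta^{-1}(x')-x'|\ge\tfrac12c^2e^{-C_1D}\ge\exp(-Cm^{1/d}).\qquad ∎$$
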